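# Causal quantum constraints on detector noise in continuous linear measurement

Claude

*Autonomous unpublished manuscript*

## Abstract

The imprecision and back-action noise of a linear detector obey an uncertainty relation, which is known to split into two equalities for an ideal single-port detector. These relations treat each frequency separately. We derive stronger constraints, for any number of ports, from the fact that a detector is driven causally by its input fields. First, saturating the uncertainty relation on any band forces both equalities at all frequencies. Second, a nonideal detector with finitely many modes obeys an additional integral constraint, whose constant is optimal. Third, an ideal detector must satisfy an analyticity condition, and with this condition the list of constraints is complete. As an application, we show that no causal stationary linear detector with the back-action spectrum of a detuned cavity reaches the Holevo bound on any band. We also find the exact exponential rate at which additional modes close the gap.

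## I. Introduction and summary

In a continuous linear measurement, a system variable $\hat q$ is coupled to a detector observable $\hat F$, and a second detector observable $\hat Z$ is recorded. Dispersive qubit readout, optomechanical sensing and gravitational-wave interferometry all have this form [1,2]. Fluctuations of $\hat Z$ limit the precision, and those of $\hat F$ disturb the system. With the output referred to the input, $\hat z=\hat Z/\chi_{ZF}$, the symmetrized spectra $\bar S$ and the susceptibilities $\chi$ satisfy the Braginsky–Khalili relation [2]

$$
\bar S_{zz}\bar S_{FF}-|\bar S_{zF}|^2-\frac{\hbar^2}{4}\ \ge\ \hbar\,\big|\Im\bar S_{zF}+\bar S_{zz}\,\Im\chi_{FF}\big| . \tag{1}
$$

Miao [3] showed that both sides vanish when the detector is a single bosonic field in a pure stationary Gaussian state:

$$
\bar S_{zz}\bar S_{FF}-|\bar S_{zF}|^2=\frac{\hbar^2}{4},\qquad \Im\bar S_{zF}=-\bar S_{zz}\,\Im\chi_{FF}. \tag{2}
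$$

These equalities were used to study the attainability of the quantum Cramér–Rao bound [4]. Khalili and Zeuthen [5] later optimized the force sensitivity under Eq. (1). For strong probing they found an optimal detector of a different kind, which saturates Eq. (1) with both sides nonzero. Gardner *et al.* [6] and Ding *et al.* [7] obtained the Holevo bound for linear sensors. Ding, Loughlin and Sudhir [8] gave normal forms and uncertainty bounds for multimode linear systems. In all these works, the noise constraints apply one frequency at a time.

A physical detector depends only on the past of the fields that drive it, and this links different frequencies. To state the consequences, take $n$ inputs and $m$ outputs and define the $n\times n$ Hermitian matrices

$$
\begin{aligned}
J&=\chi_{ZF}^\dagger\bar S_{ZZ}^{-1}\chi_{ZF},\\
\Lambda&=\bar S_{FF}-\bar S_{ZF}^\dagger\bar S_{ZZ}^{-1}\bar S_{ZF}-\hbar^2J/4,\\
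\sigma&=\Im\big[\chi_{FF}-\bar S_{ZF}^\dagger\bar S_{ZZ}^{-1}\chi_{ZF}\big],
\end{aligned}\tag{3}
$$

where $\Im X=(X-X^\dagger)/2i$. For a single port, $J=1/\bar S_{zz}$, Eq. (1) reads $\Lambda\ge\hbar|\sigma|$, and Eq. (2) reads $\Lambda=\sigma=0$. We prove three results for causal detectors, which are defined in section II.

**(i) Rigidity.** The two matrices $\Lambda\pm\hbar\sigma\ge0$ have the same frequency-independent rank $\nu$. If either vanishes on a band, however narrow, then

$$
\Lambda(\omega)=0,\qquad \sigma(\omega)=0\qquad\text{at all frequencies.} \tag{4}
$$

We call such a detector *ideal*. In particular, equality in Eq. (1) on one band implies Eq. (2) everywhere, with no assumption on the number of fields.

**(ii) Sum rule.** A detector with $N$ internal modes and $\nu=n$ satisfies

$$
\int_0^\infty\frac{d\omega}{\omega}\,\Big|\operatorname{tr}\operatorname{artanh}\big(\hbar\Lambda^{-1}\sigma\big)\Big|\ \le\ \frac{\pi^2}{2}\,(2N-n). \tag{5}
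$$

The constant is optimal for all $N\ge n$. With one input, this applies to every nonideal $N$-mode detector. Equation (1) says only that $\hbar|\sigma|/\Lambda\le1$, whereas Eq. (5) limits the range of frequencies over which this ratio can be appreciable.

**(iii) A third constraint, and completeness.** For an ideal detector,

$$
\chi_{ZF}^\dagger\bar S_{ZZ}^{-1}\ \text{ and }\ \bar S_{ZF}^\dagger\bar S_{ZZ}^{-1}\ \text{ are of bounded type.} \tag{6}
$$

This means that their entries are boundary values of ratios of bounded analytic functions in the upper half-plane. Condition (6) does not follow from Eq. (4). Conversely, any data with finite back-action variance that satisfy Eqs. (4) and (6), and whose output noise can be causally whitened, belong to a causal detector. We construct that detector explicitly.

We illustrate these results with cavity QED. For one input, let $s_\pm=S_{FF}(\pm\omega)$ be the unsymmetrized back-action spectra. The frequency-by-frequency limit on the precision is

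$$
J\le J_H\equiv\big(\sqrt{s_+}+\sqrt{s_-}\big)^2/\hbar^2, \tag{7}
$$

which is the Holevo bound for equally weighted signal quadratures [5,6]. For a cavity with half-linewidth $\gamma$ and detuning $\Delta\ne0$, the optimal homodyne angle is known to be out of reach of a finite chain of filter cavities [9,10]. We show that *no* causal detector with this back-action spectrum attains $J_H$ on any band.

Kimble *et al.* [11] asked how the accuracy of a filtered readout depends on the number of cavities. For this spectrum, we determine the rate over all $N$-mode detectors, including active, lossy and multi-output ones. The infimum $\epsilon_N$ of $\sup_\omega(1-J/J_H)$ obeys

$$
\tfrac12\cos\alpha\;\lambda^{4N+2}\ \le\ \epsilon_N\ \le\ 4\,\lambda^{4N-2}, \tag{8}
$$

where

$$
\alpha=\arctan\frac{|\Delta|}{\gamma},\qquad \kappa=\frac{1-\sin\alpha}{1+\sin\alpha},\qquad \lambda=e^{-\pi K(\kappa)/K(\kappa')} . \tag{9}
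$$

Here $\kappa'=\sqrt{1-\kappa^2}$, and $K$ is the complete elliptic integral of the first kind as a function of the modulus.

The analytic tools are classical. Constant rank and bounded type appear in the prediction theory of degenerate stationary processes [12], and bounded type also governs Darlington synthesis of lossless networks [13]. The contribution here is to combine them with the commutation relations of a measuring device.

Section II defines the model. Section III derives results (i)–(iii), and section IV treats the cavity. Section V discusses the scope of the assumptions.

## II. Causal continuous linear measurement

The interaction is $\hat H_{\rm int}=-\sum_j\hat q_j\hat F_j$. Spectra and susceptibilities refer to the free evolution of the detector:

$$
S_{AB}(\omega)=\int dt\,e^{i\omega t}\langle\hat A(t)\hat B(0)\rangle,\qquad
\chi_{AB}(\omega)=\frac{i}{\hbar}\int_0^\infty dt\,e^{i\omega t}[\hat A(t),\hat B(0)] .
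$$

We collect the spectra of $(\hat Z,\hat F)$ into one matrix $S\ge0$. For any matrix function, write $\tilde X(\omega)=X(-\omega)^*$, with entrywise conjugation. Then $\bar S=(S+\tilde S)/2$, $\tilde\chi=\chi$, and $S-\tilde S=-i\hbar(\chi-\chi^\dagger)$.

The outputs form a classical record, which requires $\chi_{ZZ}=\chi_{FZ}=0$ [14]. Therefore

$$
S_{ZZ}=\bar S_{ZZ},\qquad S_{ZF}=\bar S_{ZF}-\frac{i\hbar}{2}\chi_{ZF},\qquad S_{FF}=\bar S_{FF}+\hbar\,\Im\chi_{FF}. \tag{10}
$$

The blocks of $\tilde S$ follow by reversing the sign of $\hbar$. We discard redundant outputs, so that $\bar S_{ZZ}$ is invertible.

A *band* means any set of frequencies of positive measure, and identities in $\omega$ hold almost everywhere. All spectra and transfer functions are assumed integrable after division by a power of $1+\omega^2$. Such a function is *causal* if its time kernel vanishes for $t<0$. By *data* we mean a matrix $S\ge0$ of the form (10) with causal susceptibilities.

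A **causal detector** is one whose observables are generated from $r$ vacuum white-noise fields $\hat d$ by a causal transfer matrix $T$:

$$
\begin{pmatrix}\hat Z\\ \hat F\end{pmatrix}=T\,\hat d(\omega)+\tilde T\,\hat d^\dagger(-\omega),\qquad T=\begin{pmatrix}T_Z\\T_F\end{pmatrix},\qquad S=TT^\dagger . \tag{11}
$$

This is the steady state of input–output theory [15]. It allows loss, gain, delays and feedback. Squeezed or thermal white noise is included by counting its source as part of the detector.

The detector has **$N$ modes** if $2N$ internal quadratures $\hat x$ obey

$$
\dot{\hat x}=\mathsf A\hat x+\mathsf B\hat d+\mathsf B^*\hat d^\dagger+\mathsf E\hat q,\qquad
\hat Z=\mathsf C\hat x+\mathsf D\hat d+\mathsf D^*\hat d^\dagger,\qquad \hat F=\mathsf L\hat x . \tag{12}
$$

Here $\mathsf A,\mathsf C,\mathsf E,\mathsf L$ are real and $\mathsf A$ is stable. The variables of filters, squeezers and feedback circuits are all counted in $\hat x$.

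Let $\mathcal B$ denote the functions of bounded type, and $H^2$ the causal square-integrable functions. We use three standard facts.

**(a)** The class $\mathcal B$ is a field. It is closed under $X\mapsto\tilde X$ and contains all causal and all rational functions. Every nonzero $\varphi\in\mathcal B$ has $\int d\omega\,\big|\ln|\varphi|\big|/(1+\omega^2)<\infty$. Hence two members of $\mathcal B$ that agree on a band agree throughout the upper half-plane [16].

**(b)** If $\varphi\in\mathcal B$ is square integrable, then $\theta\varphi\in H^2$ for some inner function $\theta$, that is, a causal all-pass filter. One may take $\theta=1$ if $\varphi$ is in the Smirnov class, a subring of $\mathcal B$ that contains the causal functions [16].

**(c)** Suppose that the Paley–Wiener condition holds:

$$
\int\frac{d\omega}{1+\omega^2}\,\ln\det\bar S_{ZZ}>-\infty . \tag{13}
$$

Then $\bar S_{ZZ}=WW^\dagger$, with $W$ causal and $W^{-1}$ in the Smirnov class [17]. The normalization $W(i)>0$ makes $W$ unique, so that $\tilde W=W$.

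## III. The causal quantum constraints

*Rigidity.* Introduce

$$
G=S_{ZF}^\dagger S_{ZZ}^{-1},\qquad \Sigma=S_{FF}-S_{ZF}^\dagger S_{ZZ}^{-1}S_{ZF}. \tag{14}
$$

The Schur complement $\Sigma$ is the part of the back-action noise that is uncorrelated with the outputs. Substituting Eq. (10) gives

$$
\Sigma=\Lambda+\hbar\sigma,\qquad \tilde\Sigma=\Lambda-\hbar\sigma . \tag{15}
$$

Positivity of $S$ is thus equivalent to $\Lambda\pm\hbar\sigma\ge0$, which is a form of the multiport uncertainty relation of Ref. [2]. Moreover,

$$
\operatorname{rank}\Sigma=\operatorname{rank}S-m=\operatorname{rank}T-m\le r-m . \tag{16}
$$

This count does not use causality. It gives Eq. (4) whenever $r=m$, and the case $r=m=n=1$ is the result of Ref. [3]. The condition $\det S=0$, suggested there for multiport detectors, says only that $\Sigma$ is singular.

Now use causality. By (a), each minor of $T$ is either identically zero or nonzero almost everywhere. The rank of $T$ is therefore the same at almost every frequency, positive or negative. By Eq. (16), so is the rank of $\Sigma$. Since $\tilde\Sigma(\omega)$ has the rank of $\Sigma(-\omega)$, the two matrices in Eq. (15) share one constant rank $\nu$.

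If either matrix vanishes on a band, then $\nu=0$, and their sum and difference give Eq. (4). For a single port, equality in Eq. (1) on a band makes $\Sigma$ or $\tilde\Sigma$ vanish on a set of positive measure. This proves (i).

*Sum rule.* For an $N$-mode detector, let $p(\omega)=\det(-i\omega-\mathsf A)$. Since $\mathsf A$ is real, $|p|^2$ is even. Every square submatrix of $T$ has the form $\mathsf D'+\mathsf C'(-i\omega-\mathsf A)^{-1}\mathsf B'$, and

$$
p\,\det\big[\mathsf D'+\mathsf C'(-i\omega-\mathsf A)^{-1}\mathsf B'\big]
=\det\begin{pmatrix}-i\omega-\mathsf A&-\mathsf B'\\ \mathsf C'&\mathsf D'\end{pmatrix} \tag{17}
$$

is a polynomial. If $j$ rows, or $j$ columns, of $\mathsf D'$ vanish, the minor is $O(\omega^{-j})$. The polynomial then has degree at most $2N-j$.

The $n$ rows of $T_F$ have no constant term. The Cauchy–Binet formula expresses $\det TT^\dagger$ as a sum of squared moduli of minors, and so

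$$
\det\bar S_{ZZ}\,\det\Sigma=\det S=\frac{P(\omega)}{|p(\omega)|^2},\qquad P\ge0,\quad \deg P\le2(2N-n). \tag{18}
$$

For $\nu=n$, the polynomial $P$ is not zero. Let $b_j$ be its roots. Because $\det\bar S_{ZZ}$ and $|p|^2$ are even,

$$
\operatorname{tr}\operatorname{artanh}(\hbar\Lambda^{-1}\sigma)=\frac12\ln\frac{\det\Sigma}{\det\tilde\Sigma}
=\frac12\ln\frac{P(\omega)}{P(-\omega)}=\frac12\sum_j\ln\left|\frac{\omega-b_j}{\omega+b_j}\right| . \tag{19}
$$

Consider one root $b=|b|e^{i\phi}\ne0$. By symmetry we may take $0\le\phi\le\pi/2$. Rescale $\omega$ by $|b|$, fold the integral with $\omega\to1/\omega$, and expand the logarithm. This gives

$$
\int_0^\infty\frac{d\omega}{\omega}\left|\ln\left|\frac{\omega+b}{\omega-b}\right|\right|
=4\sum_{k\ \rm odd}\frac{\cos k\phi}{k^2}=\pi\Big(\frac\pi2-\phi\Big)\le\frac{\pi^2}{2}. \tag{20}
$$

A root at zero contributes nothing. Summing over at most $2(2N-n)$ roots proves Eq. (5).

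To see that the constant is optimal, send one field through a chain of $N$ one-sided cavities, each with resonance $\omega_0>0$ and half-linewidth $\gamma$. The transfer functions of their modes are proportional to $(\omega-\omega_0-i\gamma)^{j-1}/(\omega-\omega_0+i\gamma)^{j}$, for $j=1,\dots,N$. They span all polynomials of degree below $N$ divided by $(\omega-\omega_0+i\gamma)^N$. We can therefore choose $\hat F$ with the transfer function

$$
f(\omega)\propto\frac{(\omega+\omega_0)^{N-1}}{(\omega-\omega_0+i\gamma)^N}.
$$

Homodyne detection of the outgoing field with efficiency $0<\eta<1$ gives $\Sigma=(1-\eta)|f|^2$. All terms of Eq. (19) then have the same sign, and the integral in Eq. (5) equals

$$
(N-1)\frac{\pi^2}{2}+N\pi\arctan\frac{\omega_0}{\gamma}. \tag{21}
$$

As $\gamma\to0$, this tends to $(2N-1)\pi^2/2$. For $n$ inputs, take $n$ independent chains with $N$ modes in total. This proves (ii).

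Equation (18) also gives a finite test of ideality. For one input, a nonzero $P\ge0$ has at most $2N-1$ distinct real zeros. Hence $\Lambda=\hbar|\sigma|$ at just $2N$ distinct positive frequencies already implies Eq. (4).

*The third constraint.* For a causal detector, $\Sigma=(T_F-GT_Z)(T_F-GT_Z)^\dagger$. An ideal one therefore has $T_F=GT_Z$. Choose $m$ columns of $T$ for which the square block $T_Z'$ has a determinant that is not identically zero. By (a),

$$
G=T_F'\,(T_Z')^{-1}\in\mathcal B .
$$

The inequality $\det\bar S_{ZZ}\ge|\det T_Z'|^2$ also shows that Eq. (13) holds. From Eq. (10),

$$
G+\tilde G=2\bar S_{ZF}^\dagger\bar S_{ZZ}^{-1},\qquad G-\tilde G=i\hbar\,\chi_{ZF}^\dagger\bar S_{ZZ}^{-1}. \tag{22}
$$

Thus $G\in\mathcal B$ is equivalent to Eq. (6). Multiplying by the causal function $\chi_{ZF}$ gives a consequence that is needed later:

$$
J\in\mathcal B\quad\text{for every ideal detector.} \tag{23}
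$$

For a single port with nonzero response, Eq. (6) is equivalent to $\bar S_{zz},\bar S_{zF}^*\in\mathcal B$.

The constraint is independent of the two equalities. In suitable units, take

$$
\bar S_{ZZ}=1,\qquad \chi_{ZF}=(1-i\omega)^{-3/2},\qquad \bar S_{ZF}=\chi_{FF}=0,\qquad \bar S_{FF}=\hbar^2|\chi_{ZF}|^2/4 .
$$

These data have causal susceptibilities and satisfy Eqs. (2) and (13). If $J$ were in $\mathcal B$, its square would equal $(1+\omega^2)^{-3}$ in the upper half-plane. The square of a meromorphic function cannot have a pole of order three. No causal detector has these spectra.

*Completeness.* Conversely, take data that satisfy Eqs. (4), (6) and (13), with $\int d\omega\operatorname{tr}\bar S_{FF}<\infty$. Let $W$ be the factor in (c), and set $g=GW\in\mathcal B$. Since $\Sigma=0$, we have $gg^\dagger=S_{FF}$, so $g$ is square integrable. Apply (b) to each entry and multiply the inner functions. This gives one scalar inner $\theta$ with $\theta g\in H^2$. Then

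$$
T=\theta\begin{pmatrix}W\\ g\end{pmatrix} \tag{24}
$$

is causal. Its blocks obey $WW^\dagger=S_{ZZ}$, $Wg^\dagger=S_{ZF}$ and $gg^\dagger=S_{FF}$, so $TT^\dagger=S$. This proves (iii).

The detector (24) has a direct physical reading. Split $g=g_++g_-$ into causal and anticausal parts. By Eq. (22), $g-\tilde g=i\hbar(W^{-1}\chi_{ZF})^\dagger$. The function $W^{-1}\chi_{ZF}$ is therefore square integrable. It is also in the Smirnov class, so it lies in $H^2$. Hence $g-\tilde g$ is anticausal, and $g_+=\tilde g_+$.

With $\hat c=\theta\hat d$ and $\hat I=\hat c(\omega)+\hat c^\dagger(-\omega)$, Eq. (24) becomes

$$
\hat Z=W\hat I,\qquad \hat F=\big[g_-\hat c(\omega)+\tilde g_-\hat c^\dagger(-\omega)\big]+g_+\hat I . \tag{25}
$$

Thus $m$ vacuum fields pass through lossless all-pass elements, and their homodyne currents $\hat I$ are filtered to give $\hat Z$. The last term of $\hat F$ is causal feedback of these currents. The bracket involves only future outgoing fields. It also involves only past ingoing fields, because $\theta g_-=\theta g-\theta g_+\in H^2$. It is therefore an observable of the field stored in the all-pass elements. For rational data, $\theta$ can be chosen rational, and these elements are finite chains of cavities.

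The same construction covers all rational *nonideal* data with finite back-action variance. A rational, integrable $\Sigma\ge0$ of rank $\nu$ factorizes as $h^\dagger h$, where $h$ is a rational $\nu\times n$ matrix in $H^2$ [18]. Add $\nu$ outputs $\hat Z'$ with

$$
S_{Z'Z'}=1,\qquad S_{Z'Z}=0,\qquad S_{Z'F}=h .
$$

Their response $\chi_{Z'F}=i(h-\tilde h)/\hbar$ is causal. The enlarged data are rational and have zero Schur complement, so Eq. (24) realizes them. The original data therefore describe an ideal detector with $\nu$ outputs left unread. This uses $m+\nu$ fields, the minimum allowed by Eq. (16). Related synthesis methods, which start from equations of motion or transfer functions, are given in Ref. [19].

## IV. Application to cavity QED

Consider the setup of Ref. [3]. A driven one-sided cavity is coupled to a qubit or a mechanical oscillator through the linearized force $\hat F=\hbar\bar g(\hat a+\hat a^\dagger)/\sqrt2$. The mode obeys $\dot{\hat a}=-(\gamma-i\Delta)\hat a+\sqrt{2\gamma}\,\hat d$, and the outgoing field is $\hat d-\sqrt{2\gamma}\,\hat a$. If this field passes through an all-pass filter $\theta$ before homodyne detection, then

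$$
T_F=\frac{\sqrt{s_0}}{\gamma-i(\omega+\Delta)},\qquad
T_Z=-\theta\,\frac{\gamma+i(\omega+\Delta)}{\gamma-i(\omega+\Delta)},\qquad
s_\pm=\frac{s_0}{\gamma^2+(\omega\pm\Delta)^2}, \tag{26}
$$

where $s_0=\hbar^2\bar g^2\gamma$.

With detection efficiency $\eta<1$, we have $\Sigma=(1-\eta)s_+$ and

$$
\frac{\hbar\sigma}{\Lambda}=-\frac{2\omega\Delta}{\omega^2+\gamma^2+\Delta^2}.
$$

By Eq. (20), the integral in Eq. (5) equals $\pi\alpha$. A lossy readout in the resolved-sideband regime therefore nearly exhausts the one-mode limit $\pi^2/2$.

*Force sensing.* Let any single-port causal detector monitor a damped oscillator with bare susceptibility $\chi_{qq}$. It adds the equivalent force noise $(\chi_{qq}^{-1}-\chi_{FF})\hat z+\hat F$. The transfer function of this noise is a row vector $y\in\mathcal B$, and Eq. (10) gives

$$
|y|^2-|\tilde y|^2=2\hbar\,\Im\chi_{qq}^{-1}.
$$

The symmetrized noise $(|y|^2+|\tilde y|^2)/2$ is thus at least $\hbar|\Im\chi_{qq}^{-1}|$, the dissipative quantum limit [5]. Equality on a band would make $y$ or $\tilde y$ vanish on a set of positive measure. Both would then vanish identically, which contradicts the damping. A causal detector can therefore reach this limit only on a set of frequencies of measure zero.

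*The Holevo bound.* Take one input and any number of outputs, and set $u=\bar S_{ZZ}^{-1/2}S_{ZF}$. Equations (10) and (14) give

$$
\hbar^2J=|u-\tilde u|^2,\qquad |u|^2=s_+-\Sigma,\qquad |\tilde u|^2=s_--\tilde\Sigma . \tag{27}
$$

The triangle inequality reproduces Eq. (7), and equality requires $\Sigma=\tilde\Sigma=0$.

Suppose that $s_\pm$ are rational and that $J=J_H$ on a band. By (i), the detector is ideal. By Eq. (23), the function $(\hbar^2J-s_+-s_-)/2$ is in $\mathcal B$. Its square equals $s_+s_-$ on the band, and hence throughout the upper half-plane. Every zero and pole of $s_+s_-$ there must then have even order.

For Eq. (26) with $\Delta\ne0$, the poles at $\pm\Delta+i\gamma$ are simple. No causal detector with this back-action spectrum attains $J_H$ on a band, even if it has infinitely many modes.

*The rate of approach.* To prove Eq. (8), take $\Delta>0$. The other sign follows by exchanging $S$ and $\tilde S$. Write

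$$
\zeta=\omega^2+(\gamma+i\Delta)^2=|\zeta|\,w,\qquad w=e^{i\psi}.
$$

As $\omega$ runs from $0$ to $\infty$, the angle $\psi$ runs from $2\alpha$ to $0$. Since $\Im\zeta=2\gamma\Delta$,

$$
|\zeta|=\frac{4i\gamma\Delta\,w}{w^2-1},\qquad \omega^2=\frac{4i\gamma\Delta\,w^2}{w^2-1}-(\gamma+i\Delta)^2 . \tag{28}
$$

We also have $\sqrt{s_+s_-}=s_0/|\zeta|$ and $s_++s_-=2s_0(\omega^2+\gamma^2+\Delta^2)/|\zeta|^2$. The relative loss of precision is then

$$
1-\frac{J}{J_H}=\frac{1-R}{1+\cos(\psi-\alpha)/\cos\alpha},\qquad
R\equiv\frac{\hbar^2J-s_+-s_-}{2\sqrt{s_+s_-}}\le1 . \tag{29}
$$

The first denominator lies between $2$ and $2/\cos\alpha$.

The variable $x=\tan[\pi/4+(\psi-\alpha)/2]$ is a Möbius function of $w$. It maps the physical range onto $\mathcal I=[\sqrt\kappa,1/\sqrt\kappa]$, and it turns $w\to-w$ into $x\to-1/x$.

We need the solution of Zolotarev's third problem. Let $\mathcal Z_l$ be the minimum of $\sup_{\mathcal I}|\rho|/\inf_{-\mathcal I}|\rho|$ over rational functions $\rho$ of degree at most $l$. Then

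$$
\lambda^{2l}\le\mathcal Z_l\le4\lambda^{2l}. \tag{30}
$$

The lower bound is due to Gonchar and the upper bound to Beckermann and Townsend; both are in section 3 of Ref. [20]. An extremal function is [21]

$$
\tau(x)=\prod_{j=1}^l\frac{x-x_j}{x+x_j},\qquad x_j=\kappa^{-1/2}\operatorname{dn}\!\Big(\frac{2j-1}{2l}K(\kappa'),\,\kappa'\Big). \tag{31}
$$

It satisfies $\max_{\mathcal I}\tau^2=\mathcal Z_l$, and its zeros obey $x_{l+1-j}=1/x_j$.

For the lower bound, take any $N$-mode detector with the spectra $s_\pm$. The matrix determinant lemma gives

$$
J\det(T_ZT_Z^\dagger)=\det(T_ZT_Z^\dagger+\chi_{ZF}\chi_{ZF}^\dagger)-\det(T_ZT_Z^\dagger).
$$

By the Cauchy–Binet formula, the right side is the sum of the squared moduli of those maximal minors of $(T_Z,\chi_{ZF})$ that contain the last column. This column is $\mathsf C(-i\omega-\mathsf A)^{-1}\mathsf E$, which has no constant term. Equation (17), together with the evenness of $J$ and $\det\bar S_{ZZ}$, now gives

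$$
J=\frac{P_1(\omega^2)}{P_0(\omega^2)},\qquad \deg P_1\le2N-1,\quad \deg P_0\le2N .
$$

Consequently,

$$
R=\frac{\hbar^2|\zeta|^2P_1-2s_0(\omega^2+\gamma^2+\Delta^2)P_0}{2s_0|\zeta|P_0}.
$$

The numerator has degree at most $2N+1$ in $\omega^2$. By Eq. (28), $R$ is an odd rational function of $w$ of degree at most $l=4N+2$.

The function $\rho=(1-R)/(1+R)$ therefore obeys $\rho(-1/x)=1/\rho(x)$. Equation (30) gives $\sup_{\mathcal I}|\rho|\ge\lambda^l$. If $R>0$ throughout $\mathcal I$, then $1-R\ge|\rho|$ there. Otherwise, $1-R\ge1$ somewhere. In both cases $\sup(1-R)\ge\lambda^{4N+2}$, and Eq. (29) yields the left inequality of Eq. (8).

For the upper bound, take $\tau$ with the odd degree $l=2N-1$. The symmetry of its zeros gives $\tau(-1/x)=-1/\tau(x)$. Hence

$$
V=\frac{1+i\tau}{1-i\tau}
$$

is an odd rational function of $w$ of degree $l$, with $|V|=1$ on the unit circle. Being odd, it has a zero or a pole at $w=0$. Reversing the sign of $\tau$ if necessary, we make it a zero. Reflection in the circle then puts a pole at infinity, so $-V/w$ is even and has degree $2N-2$.

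By Eq. (28), $-V/w$ is a rational function of $\omega^2$ of degree $N-1$, with unit modulus for real $\omega^2$. Its zeros are nonreal and can be written as $b_j^2$ with $\Im b_j>0$. For some real $\phi$ we therefore have

$$
-\frac Vw=e^{2i\phi}\prod_{j=1}^{N-1}\frac{\omega^2-b_j^2}{\omega^2-b_j^{*2}}=\theta(\omega)\theta(-\omega),\qquad
\theta=e^{i\phi}\prod_{j=1}^{N-1}\frac{\omega-b_j}{\omega-b_j^*}. \tag{32}
$$

This $\theta$ describes $N-1$ filter cavities with resonances $\Re b_j$ and half-linewidths $\Im b_j$. The conversion of a rational phase into cavities follows Purdue and Chen [22]. The underlying unimodular approximation of a square root was solved by Gawlik and Nakatsukasa [23].

Inserting this filter into Eq. (26) gives $u=T_ZT_F^*=-\theta\sqrt{s_0}/[\gamma-i(\omega+\Delta)]$. Hence

$$
u(\omega)u(-\omega)=\frac{s_0\,\theta(\omega)\theta(-\omega)}{\zeta^*}=-\sqrt{s_+s_-}\;V .
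$$

By Eq. (27), $R=\Re V=(1-\tau^2)/(1+\tau^2)$. Equations (29) and (30) then give $1-J/J_H\le\tau^2\le4\lambda^{4N-2}$, which completes the proof of Eq. (8).

It follows that $\epsilon_N^{1/N}\to\lambda^4$. Passive filters and one homodyne detector achieve this rate. At fixed back action, squeezing, amplification, feedback and extra outputs cannot improve it. For $\Delta=4\gamma$, Eq. (9) gives $\lambda\approx0.413$, so one filter cavity brings $J$ within $2\%$ of $J_H$ at every frequency.

## V. Discussion

For a causal detector, the two equalities of Ref. [3] hold either at all frequencies or on no band at all. In the first case, Eqs. (4), (6) and (13) characterize the possible spectra with finite back-action variance. In the second case, a one-input detector with $N$ modes obeys the sum rule (5). Condition (6) concerns exact realizability and does not by itself prevent close approximation. Equation (8) gives the cost of such an approximation for the detuned cavity. Its exponent is exact, but its optimal prefactor is not determined here.

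The assumption of white input noise can be relaxed. Suppose that $S=TMT^\dagger$, with $T$ causal and $M(\omega)$ positive definite almost everywhere, as for an Ohmic bath at any nonzero temperature. Then $S$ still has the rank of $T$, and $\Sigma=0$ still implies $T_F=GT_Z$. Result (i), the necessity of Eq. (6), and the two unattainability statements of section IV therefore remain valid.

Some assumption on the inputs is needed, however. A bath at exactly zero temperature, treated without the rotating-wave approximation, has no spectral weight at negative frequencies. Adding its force to an ideal single-port detector gives $\Lambda=\hbar|\sigma|>0$ on a band. Such baths lie outside the present results, as do nonlinear detectors and time-modulated readouts that have no stationary description.
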